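\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\ra}{\rightarrow}
\newcommand{\cG}{{\mathbb G}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QZ}{{\mathbb Q/\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\hPi}{{\widehat \Pi}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\fP}{{\mathfrak P}}

\title{Topological actions for an arbitrary finite 2-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify topological actions for the gauge theory of a finite 2-group $(\Pi_1,\Pi_2,\alpha,\beta)$ by explicit linear equations on group cochains of $\Pi_1$. Every solution comes with a local lattice Lagrangian. In dimension $d\leq 5$ the classification is complete for every 2-group. In arbitrary dimension one closed formula gives all actions, apart from torsion at the primes $p\leq d/2$ which divide $|\Pi_2|$. In four dimensions we compute the two obstructions to a quadratic term which Kapustin and Thorngren left as conjectures. The second one, which they expected to vanish, can have any order. It vanishes for all 2-groups precisely when each primary component of the quadratic form is zero or nondegenerate.
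\end{abstract}

\section{Introduction and summary}

The long-distance physics of a gapped gauge theory depends on the gauge symmetry which survives and on a topological action for it. For a finite gauge group the possible actions were found by Dijkgraaf and Witten \cite{DW}. Kapustin and Thorngren \cite{KT} studied phases where the Higgs effect and confinement coexist, and the group is replaced with a finite 2-group $\cG=(\Pi_1,\Pi_2,\alpha,\beta)$. Here $\alpha$ is an action of a finite group $\Pi_1$ on a finite abelian group $\Pi_2$, and $\beta\in H^3(B\Pi_1,\Pi_2)$. The fields are a flat $\Pi_1$-connection $A$ and a 2-cochain $B$ with $\delta B=\beta(A)$. Actions in $d$ dimensions are elements of $H^d(B\cG,U(1))$ (see also \cite{MP}). The same group describes the cohomological anomalies of a global symmetry $\cG$ in $d-1$ dimensions.

The main result of \cite{KT} is a list of actions for $d\leq4$, obtained from the Serre spectral sequence. For $d=4$ it involves a quadratic form $q$ on $\Pi_2$, with bilinear form $\langle x,y\rangle_q=q(x+y)-q(x)-q(y)$, and it rests on two conjectures. One says that the first obstruction to including $q$ in an action is $\langle\beta,-\rangle_q$. The other says that the second obstruction vanishes.

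Benini, C\'ordova and Hsin \cite{BCH} later modified the Pontryagin square to allow for $\delta B\neq0$ and obtained coupled conditions on the 4d couplings. For trivial $\alpha$ our 4d formulas should be regarded as a version of theirs. For $\Pi_2=\ZZ/2$ a second obstruction $\frac12\Sq^2\beta$ is known from models with emergent fermions \cite{ZLW,T}. Above four dimensions, recent work on non-split 2-groups treats the example $\Pi_1=\Pi_2=\ZZ/2$, for $d\leq 6$ in \cite{GLWZ} and for $d\leq 5$ in \cite{FC}. On the mathematical side, Baues and Bleile \cite{BB} compute the homology of a 2-type up to degree four from a pre-crossed module. Twisted tensor products \cite{Brown,Ber} work in any degree, but their coefficients are the entire chain complex of $B^2\Pi_2$. We know of no explicit classification for general 2-groups above four dimensions.

We prove four results, with no assumptions on $\alpha$ or $\beta$.

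\medskip\noindent
{\bf (I) Any dimension.} {\it The Lagrangian (\ref{Lall}) maps the degree-$d$ cohomology of the complex (\ref{dall}) to $H^d(B\cG,U(1))$. This is an isomorphism on $p$-primary parts if $p>d/2$ or $p\nmid|\Pi_2|$. In particular, it is an isomorphism if $|\Pi_2|$ is prime to $\lfloor d/2\rfloor!$.}

\medskip\noindent
{\bf (II) All primes.} {\it For $d\leq5$ and every finite 2-group, the Lagrangian (\ref{Lfive}) identifies the degree-$d$ cohomology of the complex (\ref{dfive}) with $H^d(B\cG,U(1))$.}

\medskip\noindent
{\bf (III) The 4d obstructions.} {\it Four-dimensional actions are classified by the triples $(q,\lambda,\omega)$ solving (\ref{eqfour}), modulo (\ref{equivfour}). The first obstruction is $\langle\beta,-\rangle_q+\theta_q$, where $\theta_q$ is an explicit class which is independent of $\beta$ and killed by $2$. The second is given by (\ref{Theta}) and (\ref{diffs}).}

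\medskip\noindent
{\bf (IV) The second conjecture.} {\it Fix $(\Pi_2,q)$. The second obstruction vanishes for all $(\Pi_1,\alpha,\beta)$ for which it is defined if and only if each primary component of $q$ is zero or nondegenerate. Every positive integer occurs as the order of a second obstruction, already for trivial $\alpha$.}

\medskip
The maps in (I) and (II) are homomorphisms, so they determine the group structure as well as all differentials. The couplings are multilinear or quadratic functions on lattices of rank at most $r|\Pi_1|$, where $r$ is the number of generators of $\Pi_2$. Result (II) includes all cohomological anomalies of finite 2-groups in $3+1$ dimensions. For $d\geq6$ we do not determine the torsion at primes $p\leq d/2$ dividing $|\Pi_2|$, and we do not consider actions which involve the tangent bundle.

Some of our tools are classical. Iterated cup-1 powers divided by factorials appear in the work of Kraines on Massey products \cite{Kraines}. The complex $P$ of section \ref{five} is a variant of a construction of Baues and Pirashvili \cite{BP}. The cochains $J$ and $\phi$ of section \ref{four} are the ones used to lift isometries of an even lattice to its double cover \cite{FLM}.

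\section{2-gauge theory in Villain form}\label{villain}

The homology of $B\cG$ is finite in positive degrees, so we may replace $U(1)$ with $\QZ$. We write $\widehat V=\Hom(V,\QZ)$.

All cochains are simplicial and normalized. If $X$ carries a flat $\Pi_1$-connection, a cochain with values in a $\Pi_1$-module is an equivariant cochain on the corresponding cover of $X$. Pull-backs from $B\Pi_1$ are not indicated. For a complex of modules $V$ we set
$$
\cC^n(X,V)=\prod_i C^i(X,V^{n-i}).
$$
The total differential is denoted by $D$. Signs follow the Koszul rule, with the coefficient written to the right of the cochain.

We need two properties of the cup-1 product \cite{Steenrod,Hirsch}. Writing $xy$ for $x\cup y$, they are
\begin{align}
D(x\cup_1y)&=xy-(-1)^{|x||y|}yx-Dx\cup_1y-(-1)^{|x|}x\cup_1Dy,\label{cupone}\\
(xy)\cup_1z&=(-1)^{|x|}x(y\cup_1z)+(-1)^{|y||z|}(x\cup_1z)y.\label{hirsch}
\end{align}
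They hold for coefficients in any graded-commutative differential algebra, with $|x|$ the total degree. The higher products are needed only modulo 2. If coefficients are multiplied by the tensor product and $\sigma$ exchanges the factors, then
\begin{equation}\label{cupi}
D(x\cup_iy)=Dx\cup_iy+x\cup_iDy+x\cup_{i-1}y+\sigma(y\cup_{i-1}x)\pmod 2.
\end{equation}
The product $\cup_i$ vanishes if $i$ exceeds the simplicial degree of either factor.

Choose an exact sequence of $\Pi_1$-modules
$$
0\ra L\ra F\ra\Pi_2\ra0,
$$
where $F$ is a lattice with a basis permuted by $\Pi_1$. A free $\ZZ\Pi_1$-module always works, and for trivial $\alpha$ we take the trivial action on $F$. From now on $\beta$ and $B$ denote lifts to $F$-valued cochains. The flatness condition becomes
\begin{equation}\label{flat}
\delta B=\beta+C,\qquad \delta C=\gamma,\qquad \gamma=-\delta\beta,
\end{equation}
where $C$ and $\gamma$ take values in $L$.

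Let $M$ be the complex with $F$ in degree $-2$, a copy $\bar L$ of $L$ in degree $-3$, and differential $\bar\ell\mapsto\ell$. Put $\Phi=B+\bar C$ and $\bb=\beta+\bar\gamma$. These have total degrees $0$ and $1$, and (\ref{flat}) reads
\begin{equation}\label{flatM}
D\Phi=\bb,\qquad D\bb=0.
\end{equation}

Let $\cX$ be the simplicial set whose $n$-simplices are the configurations $(A,\Phi)$ on $\Delta^n$. It maps to $B\Pi_1$, and we denote the fiber by $K$. Over any simplex of $B\Pi_1$ the equation (\ref{flatM}) has a solution, and subtracting it identifies the pull-back of $\cX$ with $\Delta^n\times K$. In particular, cochains on $B\Pi_1$ inject into cochains on $\cX$. Reduction modulo $L$ maps the simplicial group $K$ onto $B^2\Pi_2$ with contractible kernel $C^2(\Delta^\bullet,L)$. Hence $\cX\ra B\cG$ is a homotopy equivalence. A Lagrangian is a cochain $\cL\in C^d(\cX,\QZ)$. If it is closed, the action $2\pi i\int_X\cL$ on a closed oriented manifold is gauge-invariant and independent of the lift of $B$.

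Completeness of our lists of Lagrangians will follow from one argument. In each case there is a complex $V$ in non-positive degrees, finitely generated in each degree, and a cochain $\Psi\in\cC^0(\cX,V)$ whose restriction to $K$ is closed. The couplings form a complex $\cK=\cC^*(B\Pi_1,\widehat V)$. Its differential is $D$ plus terms which raise the degree on $B\Pi_1$ by at least two, and $\lambda\mapsto\lambda\cup\Psi$ is a chain map. Up to signs $\Psi|_K$ is a chain map $C_*(K)\ra V$, so it induces
\begin{equation}\label{fiber}
H_j(K)\ra H_j(V):=H^{-j}(V).
\end{equation}

\medskip\noindent
{\bf Comparison principle.} {\it If (\ref{fiber}) is an isomorphism after localization at $p$ for all $j\leq d$, then $H^d(\cK)\ra H^d(\cX,\QZ)$ is an isomorphism on $p$-primary parts.}

\medskip
To prove this, filter $\cK$ by the degree on $B\Pi_1$, and filter cochains on $\cX$ by the preimages of skeleta. The map respects the filtrations. The associated graded map is a product over the nondegenerate simplices of $B\Pi_1$. Suppose $\lambda$ is supported on one such $i$-simplex, with value $f\in\widehat V$. Over this simplex $\lambda\cup\Psi$ involves only the values of $\Psi$ over the last vertex. It is therefore the cross product of the fundamental cochain of $(\Delta^i,\partial\Delta^i)$ with $f(\Psi|_K)$. By the K\"unneth theorem the map of $E_1$ pages,
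$$
C^i(B\Pi_1,H^j(\widehat V))\ra C^i(B\Pi_1,H^j(K,\QZ)),
$$
is induced by the dual of (\ref{fiber}). Now take $p$-primary parts. By induction, on every page the map is bijective for $i+j\leq d$ and injective for $i+j=d+1$, $j\leq d$. This gives the claim.

\section{Topological actions in any dimension}\label{all}

When $\beta=0$, the obvious Lagrangians are products of group cocycles with powers of $\Phi$, that is, with components of $e^\Phi$. We look for a deformation of $e^\Phi$ whose logarithmic derivative depends on $A$ alone.

Let $S(M)=\Sym(F)\otimes\bigwedge(\bar L)$ be the Koszul complex, and let $S^jM$ be its part of word length $j$. The groups
$$
\Lambda_j=\frac1{j!}S^jM\subset S^jM\otimes\QQ
$$
add up to a graded-commutative differential algebra $\Lambda$. On $\cC^*(\cX,S(M))$ consider the degree-zero operators
$$
\xi(x)=-(-1)^{|x|}x\cup_1\bb,\qquad Y(x)=x\Phi+\xi(x).
$$
By (\ref{hirsch}), $\xi$ is a derivation of the cup product. By (\ref{cupone}), $[D,\xi]x=\bb x-(-1)^{|x|}x\bb$. The commutator of $D$ with right multiplication by $\Phi$ cancels the last term. Hence
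\begin{equation}\label{Y}
[D,Y]x=\bb x,\qquad Y(xy)=\xi(x)y+xY(y).
\end{equation}
Using the first identity and then the second, we get
$$
DY^n(1)=\sum_{i=0}^{n-1}Y^i\big(\bb\,Y^{n-1-i}(1)\big)
=\sum_{r=1}^{n}\binom nr\,\xi^{r-1}(\bb)\,Y^{n-r}(1),
$$
because $\sum_{i<n}\binom i{r-1}=\binom nr$. Define $\Lambda$-valued cochains
\begin{equation}\label{Psi}
\Psi_n=\frac1{n!}Y^n(1),\qquad
\tau_r=\frac1{r!}\underbrace{(\cdots(\bb\cup_1\bb)\cup_1\cdots)\cup_1\bb}_{r\ {\rm factors}}.
\end{equation}
For example,
$$
\Psi_0=1,\quad\Psi_1=\Phi,\quad\Psi_2=\tfrac12(\Phi\Phi-\Phi\cup_1\bb),\qquad
\tau_1=\bb,\quad\tau_2=\tfrac12\bb\cup_1\bb.
$$
With $\Psi=\sum\Psi_n$ and $\tau=\sum\tau_r$ our computation becomes
\begin{equation}\label{master}
D\Psi=\tau\Psi.
\end{equation}
Applying $D$ again gives $(D\tau-\tau\tau)\Psi=0$. Since $\Psi$ is invertible, $D\tau=\tau\tau$ on $\cX$, and therefore on $B\Pi_1$.

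The couplings in dimension $d$ are group cochains $\lambda_j\in\cC^d(B\Pi_1,\widehat\Lambda_j)$. For degree reasons they exist only for $j\leq d/2$. The Lagrangian is
\begin{equation}\label{Lall}
\cL(\lambda)=\sum_{j\leq d/2}\lambda_j\cup\Psi_j.
\end{equation}
By (\ref{master}) we have $\delta\cL(\lambda)=\cL(\partial\lambda)$, where
\begin{equation}\label{dall}
(\partial\lambda)_j=D\lambda_j+(-1)^d\sum_{r\geq1}\lambda_{j+r}\cup\tau_r.
\end{equation}
Here $\Lambda$ acts on its dual by $(fv)(v')=f(vv')$. Also $\partial^2\lambda=\lambda\cup(D\tau-\tau\tau)=0$.

We show in the appendix that for $V=\Lambda$ the map (\ref{fiber}) is a $p$-local isomorphism for $j<2p$, and for all $j$ if $p\nmid|\Pi_2|$. The comparison principle then proves (I). Thus at these primes every action has the form (\ref{Lall}) with $\partial\lambda=0$, and it is trivial exactly when $\lambda$ is $\partial$-exact.

\section{Topological actions in dimension up to five}\label{five}

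For $d\leq5$ the only prime left is $2$, and there the list (\ref{Lall}) is incomplete. For $\Pi_1=1$, $\Pi_2=\ZZ/2$ and $d=4$ it gives $\ZZ/2$ in place of $\ZZ/4$. The usual Pontryagin square repairs this with the help of a basis, which need not be compatible with $\alpha$. We make a basis-independent repair by means of two more composite fields.

Let $W=(M\otimes M)/2$, and define a chain map $\nu:\Lambda_2\ra W$ by $\nu(\frac12vv')=v\otimes v'+v'\otimes v$. The first field is
$$
\Omega=\Phi\cup_1\Phi+\bb\cup_2\Phi\in\cC^{-1}(\cX,W).
$$
By (\ref{cupi}),
\begin{equation}\label{DOmega}
D\Omega=(1+\sigma)(\Phi\cup\Phi+\Phi\cup_1\bb)+\bb\cup_2\bb=\nu\Psi_2+\bb\cup_2\bb.
\end{equation}

The second field records quadratic functions of $\Phi$ on a single simplex. For a lattice $F$, let $\sP(F)$ be the abelian group generated by $\Sym^2F/2$ and by symbols $[x]$, $x\in F$, with the relations
$$
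[x+y]=[x]+[y]+x\cdot y.
$$
It is an extension of $F$ by $\Sym^2F/2$. Given a basis $e_i$, the rule $[x]\mapsto\sum_i\binom{x_i}2e_i^2+\sum_{i<j}x_ix_je_ie_j$ splits the extension, though not equivariantly.

Let $x$ be a lattice-valued $n$-cochain, $n=2$ or $3$, and let $y$ be an $(n+1)$-cochain. On an $(n+1)$-simplex, write $x^{(i)}$ for the value of $x$ on the $i$-th face. With products taken in $\Sym^2F/2$, Steenrod's formulas read
$$
x\cup_{n-1}x=\!\!\sum_{\substack{i<j\\ j-i\ {\rm even}}}\!\!x^{(i)}\cdot x^{(j)},\qquad
x\cup_ny=y\cdot\!\sum_{i\ {\rm odd}}x^{(i)},\qquad
y\cup_nx=y\cdot\!\sum_{i\ {\rm even}}x^{(i)}.
$$
Applying $[\ ]$ to both sides of $\sum_{\rm even}x^{(i)}=\delta x+\sum_{\rm odd}x^{(i)}$ gives the first of the identities
\begin{equation}\label{bracket}
\delta[x]=[\delta x]+x\cup_{n-1}x+x\cup_n\delta x,\qquad x\cup_ny+y\cup_nx=y\cdot\delta x.
\end{equation}
The second is immediate.

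Let $P$ be the following complex, in degrees $-4,-3,-2$:
$$
(L\otimes L)/2\ \longrightarrow\ \sP(L)\oplus(F\otimes L)/2\ \longrightarrow\ \sP(F).
$$
The first map is $\ell\otimes\ell'\mapsto(\ell\cdot\ell',\ell\otimes\ell')$. The second is induced by $L\subset F$ on $\sP(L)$, and sends $x\otimes\ell$ to $x\cdot\ell$. There is a projection $\pi:P\ra M$, which sends $[x]\mapsto x$, $[\ell]\mapsto\bar\ell$ and kills all products. There is also a chain map $\mu:W\ra P$ of degree two:
$$
\mu(x\otimes y)=x\cdot y,\qquad
\mu(x\otimes\bar\ell)=\mu(\bar\ell\otimes x)=x\otimes\ell,\qquad
\mu(\bar\ell\otimes\bar\ell')=\ell\otimes\ell'+\ell'\otimes\ell.
$$
Clearly $\mu\nu=0$ and $\pi\mu=0$.

Put $w=C\cup_2C+C\cup_3\gamma$. We lift $\Phi$ and $\bb$ to $P$ by
$$
\Phi'=\big([B],\ [C],\ B\cup_2C,\ w\big),\qquad
\bb'=\big([\beta]+\beta\cdot\beta,\ [\gamma],\ \beta\cup_3\gamma,\ \gamma\cup_3\gamma\big).
$$
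The components take values in $\sP(F)$, $\sP(L)$, $(F\otimes L)/2$ and $(L\otimes L)/2$, in this order. We claim that
\begin{equation}\label{DPhi}
D\Phi'=\mu\Omega+\bb'.
\end{equation}
The four components of this equation are
\begin{align}
\delta[B]-[C]+B\cup_2C&=B\cup_1B+\beta\cup_2B+[\beta]+\beta\cdot\beta,\label{c1}\\
\delta[C]+w&=[\gamma],\label{c2}\\
\delta(B\cup_2C)+w&=B\cup_1C+\beta\cup_2C+\sigma(C\cup_1B+\gamma\cup_2B)+\beta\cup_3\gamma,\label{c3}\\
\delta w&=(1+\sigma)(C\cup_1C+\gamma\cup_2C)+\gamma\cup_3\gamma.\label{c4}
\end{align}
For (\ref{c1}), use (\ref{bracket}) with $x=B$, together with $[\beta+C]=[\beta]+[C]+\beta\cdot C$ and $B\cup_2\beta=\beta\cup_2B+\beta\cdot(\beta+C)$. Equation (\ref{c2}) is (\ref{bracket}) with $x=C$. For (\ref{c3}), expand $\delta(B\cup_2C)$ by (\ref{cupi}) and add the identity
$$
0=\delta(B\cup_3\gamma)=(\beta+C)\cup_3\gamma+B\cup_2\gamma+\sigma(\gamma\cup_2B).
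$$
Equation (\ref{c4}) follows directly from (\ref{cupi}).

We can now write the Lagrangian
\begin{equation}\label{Lfive}
\cL=Q\cup\Psi_2+\epsilon\cup\Omega+\kappa\cup\Phi'+\omega.
\end{equation}
The couplings are cochains on $B\Pi_1$, namely $Q\in\cC^d(\widehat\Lambda_2)$, $\epsilon\in\cC^{d+1}(\widehat W)$, $\kappa\in\cC^d(\widehat P)$ and $\omega\in C^d(\QZ)$. By (\ref{master}), (\ref{DOmega}) and (\ref{DPhi}), $\delta\cL$ has the same form, with couplings
\begin{equation}\label{dfive}
\partial\begin{pmatrix}Q\\ \epsilon\\ \kappa\\ \omega\end{pmatrix}=
\begin{pmatrix}
DQ+\epsilon\circ\nu\\
D\epsilon+\kappa\circ\mu\\
D\kappa+(-1)^d(Q\cup\bb)\circ\pi\\
\delta\omega+(-1)^d(Q\cup\tau_2+\kappa\cup\bb')+\epsilon\cup(\bb\cup_2\bb)
\end{pmatrix}.
\end{equation}
The first three components of $\partial^2$ vanish because $\mu\nu=0$, $\pi\mu=0$, $D\bb=0$, and $\nu$ kills $S^2M=2\Lambda_2$. The last one then vanishes because its pull-back to $\cX$ is $\delta^2\cL$.

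This is the setting of the comparison principle, with
\begin{equation}\label{V}
V=\Lambda_2\oplus W[-1]\oplus P\oplus\ZZ,\qquad\Psi=(\Psi_2,\Omega,\Phi',1).
\end{equation}
Here $W[-1]$ is $W$ with degrees raised by one, and the differential of $V$ includes $\nu$ and $\mu$. We show in the appendix that (\ref{fiber}) is now an isomorphism over $\ZZ$ for $j\leq5$. This proves (II).

\section{Explicit couplings}\label{four}

Let $\cK_1$ be the complex of linear Lagrangians $\lambda\cup B+\omega$, where $\lambda$ takes values in $\hPi_2$. It corresponds to $V=\Pi_2\oplus\ZZ$, with $\Pi_2$ in degree $-2$, and it accounts exactly for $H_j(K)$ with $j\leq3$. By section \ref{villain}, the mapping cone of $\cK_1\ra C^*(\cX,\QZ)$ has a spectral sequence with
\begin{equation}\label{cone}
E_2^{ij}=H^i(B\Pi_1,H^j(K,\QZ))\quad(j\geq4),\qquad E_2^{ij}=0\quad(j<4).
\end{equation}
So it is enough to exhibit suitable Lagrangians of the form (\ref{Lfive}) whose coboundaries are linear.

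\subsection{Four dimensions}

The group $H^4(K,\QZ)$ is the group of quadratic forms $q:\Pi_2\ra\QZ$ \cite{EM}. The value $q(x)$ is the integral over $\mathbb{CP}^2$ when $B$ has flux $x$. Hence (\ref{cone}) gives an exact sequence
\begin{equation}\label{exact}
0\ra H^4(\cK_1)\ra H^4(B\cG,\QZ)\ra\{\Pi_1\mbox{-invariant }q\}\ra H^5(\cK_1).
\end{equation}
For each invariant $q$ we fix four auxiliary objects.
\begin{itemize}
\item An invariant symmetric form $k:F\times F\ra\QQ$ with $\frac12k(x,x)=q(x)$ mod $1$. On the permuted basis one can lift $q(e_i)$ and $\langle e_i,e_j\rangle_q$, $i\neq j$, to $[0,1)$. Then $k(F,L)\subset\ZZ$, and $k$ is even on $L$.
\item A bilinear form $J:L\times L\ra\ZZ/2$ with $J(\ell,\ell)=\frac12k(\ell,\ell)$ mod $2$, for example an upper triangular one. Then $J(1+\sigma)=k$ mod $2$. We regard $J$ as a 0-cochain on $B\Pi_1$. The values of $\delta J$ are symmetric forms.
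\item A 1-cochain $\phi$ with values in $\Hom(\sP(L),\ZZ/2)$ which extends $\delta J$. Then $\delta\phi$ takes values in $\Hom(L,\ZZ/2)$.
\item A 2-cochain $\eta$ with values in $\widehat F$ whose restriction to $L$ is $\frac12\delta\phi$.
\end{itemize}
The cocycle $\theta_q=\delta\eta$ vanishes on $L$, so it lies in $Z^3(B\Pi_1,\hPi_2)$. It does not depend on $\beta$. Its class is killed by $2$, since $2\eta$ takes values in $\hPi_2$. In particular, the class vanishes if $|\Pi_2|$ is odd. For trivial $\alpha$ we take $\phi=\eta=0$.

The replacement for the Pontryagin square is
\begin{equation}\label{Pq}
\fP_q=\tfrac12k\big(B\cup B-B\cup_1\delta B+\beta\cup_2C\big)+\tfrac12J\cup w+\tfrac12\phi\cup[C]+\eta\cup B.
\end{equation}
On $\mathbb{CP}^2$ we can take $C=0$, so $\fP_q$ restricts to $q$. Using (\ref{cupone}), (\ref{cupi}), (\ref{c4}) and (\ref{c2}), we find modulo 1:
\begin{align*}
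\delta\,\tfrac12k(B\cup B-B\cup_1\delta B)&=k(\beta\cup B)+\tfrac12k\big((\beta+C)\cup_1(\beta+C)\big),\\
\delta\,\tfrac12k(\beta\cup_2C)&=\tfrac12k(\gamma\cup_2C+\beta\cup_2\gamma+\beta\cup_1C+C\cup_1\beta),\\
\delta(\tfrac12J\cup w)&=\tfrac12\delta J\cup w+\tfrac12k(C\cup_1C+\gamma\cup_2C)+\tfrac12J\cup(\gamma\cup_3\gamma),\\
\delta(\tfrac12\phi\cup[C])&=\tfrac12\delta\phi\cup C+\tfrac12\phi\cup[\gamma]+\tfrac12\delta J\cup w,\\
\delta(\eta\cup B)&=\theta_q\cup B+\eta\cup\beta+\tfrac12\delta\phi\cup C.
\end{align*}
All terms containing $C$ or $w$ cancel in the sum, and
\begin{equation}\label{dP}
\delta\fP_q=\big(\langle\beta,-\rangle_q+\theta_q\big)\cup B+\Theta_q,
\end{equation}
where
\begin{equation}\label{Theta}
\Theta_q=\tfrac12k(\beta\cup_1\beta+\beta\cup_2\gamma)+\tfrac12J\cup(\gamma\cup_3\gamma)+\tfrac12\phi\cup[\gamma]+\eta\cup\beta.
\end{equation}

Equation (\ref{dP}) computes the last map in (\ref{exact}). It follows that every 4d action is
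$$
S=2\pi i\int_X\big(\fP_q+\lambda\cup B+\omega\big),
$$
where $q$ is invariant, and $\lambda\in C^2(B\Pi_1,\hPi_2)$ and $\omega\in C^4(B\Pi_1,\QZ)$ satisfy
\begin{equation}\label{eqfour}
\delta\lambda+\langle\beta,-\rangle_q+\theta_q=0,\qquad\delta\omega+\lambda\cup\beta+\Theta_q=0.
\end{equation}
Two triples give the same class exactly when they have the same $q$ and are related by
\begin{equation}\label{equivfour}
(\lambda,\omega)\mapsto(\lambda+\delta\rho,\ \omega-\rho\cup\beta+\delta\psi)
\end{equation}
for some $\rho\in C^1(B\Pi_1,\hPi_2)$ and $\psi\in C^3(B\Pi_1,\QZ)$. The two obstructions are the Serre differentials
\begin{equation}\label{diffs}
d_3q=\langle\beta,-\rangle_q+\theta_q\in H^3(B\Pi_1,\hPi_2),\qquad
d_5q=\lambda\cup\beta+\Theta_q\in\frac{H^5(B\Pi_1,\QZ)}{H^2(B\Pi_1,\hPi_2)\cup\beta}.
\end{equation}
The second is defined when the first vanishes, with $\lambda$ any solution of the first equation in (\ref{eqfour}). This proves (III). With the integer coefficients used in \cite{KT}, $d_5$ is the differential on the sixth page.

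\subsection{A five-dimensional example}

Let $\Pi_2=\ZZ/n$ with $n$ even and $\alpha$ trivial, and let $\Pi_1$ and $\beta$ be arbitrary. Take $F=\ZZ$, $q(x)=x^2/2n$, $k(x,y)=xy/n$, and put $c=C/n$, $g=\gamma/n$. In total degree five, (\ref{cone}) consists of $\Hom(\Pi_1,\ZZ/2n)$ and $H^5(K,\QZ)=\ZZ/2$. The latter is generated by $\frac12c\cup_1c$ (see the appendix). The general action therefore has the Lagrangian
$$
\cL=\tfrac s2(c\cup_1c+g\cup_2c)+u\cup\fP_q+\lambda\cup B+\omega,
$$
where $s\in\ZZ/2$, $u\in\Hom(\Pi_1,\ZZ/2n)$, and
$$
\delta\lambda=\tfrac1nu\cup\beta,\qquad\delta\omega=\lambda\cup\beta+u\cup\Theta_q+\tfrac s2\,g\cup_2g.
$$
The pair $(\lambda,\omega)$ is taken modulo coboundaries in $\cK_1$ and multiples of $(\beta/n,\Theta_q)$.

As a check, let $\Pi_1=\Pi_2=\ZZ/2$ and $\beta=a^3$, where $a$ generates $H^1(B\Pi_1,\ZZ/2)$. Then $u$ is even and $H^6(B\Pi_1,\QZ)=0$, so every pair $(s,u)$ occurs. The coupling $\lambda=\frac12a^3$ is removed by $\delta\fP_q$, and $\omega=\frac12a^5$ is removed by $\delta(\frac12a^2\cup B)$. Thus $H^5(B\cG,U(1))=(\ZZ/2)^2$, in agreement with \cite{GLWZ,FC}.

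\section{The second obstruction}

We now prove (IV). The spectral sequence splits into primary parts, and the $p$-primary component of $q$ is pulled back from the quotient 2-group which keeps only the $p$-primary part of $\Pi_2$. Conversely, an example for one prime extends to all of $\Pi_2$ by taking $\alpha$ and $\beta$ trivial on the other components. So for the criterion we may assume that $\Pi_2$ is a $p$-group. Let $R$ be the radical of $\langle\ ,\ \rangle_q$. The case $q=0$ is trivial.

\subsection{Nondegenerate forms}

Suppose $R=0$ and $d_3q=0$. Let $X$ be a closed oriented 5-manifold with a map to $B\Pi_1$. Apply (\ref{dP}) to the 2-group with the same $\alpha$ and with $\beta=0$. It shows that $\theta_q\cup B$ is exact for every $B\in Z^2(X,\Pi_2)$. By Poincar\'e duality, $\theta_q$ is trivial on $X$.

Since $d_3q=0$ and $q$ is nondegenerate, the original $\beta$ is also trivial on $X$. Hence the map from $X$ lifts to $\cX$, where $\lambda\cup\beta+\Theta_q=\delta(\fP_q+\lambda\cup B)$. The integral of $\lambda\cup\beta+\Theta_q$ over $X$ is therefore zero. Oriented manifolds represent all of $H_5(B\Pi_1,\ZZ)$ \cite{Thom}, so $d_5q=0$.

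\subsection{Degenerate forms}

Suppose $q\neq0$ and $R\neq0$. To prove $d_5q\neq0$ it suffices to find a 5-cycle on which $\lambda\cup\beta+\Theta_q$ is nonzero, while $\lambda'\cup\beta$ vanishes for every closed $\lambda'$. We take $\Pi_1$ to be a product of copies of $\ZZ/m$. We write $a_i$ for the coordinate 1-cocycles and $t_i$ for their integral Bocksteins. A torus $T_{i\dots j}$ is mapped to $B\Pi_1$ by the generators of the indicated factors. There are two cases.

{\it The form $q$ vanishes on $R$.} Then $R\neq\Pi_2$. Choose $r\in R$ of order $p$ and $\chi\in\hPi_2$ with $\chi(r)=1/p$. Choose $y\in\Pi_2$ whose image in $\Pi_2/R$ has order $p$, and write $\langle y,x\rangle_q=f(x)/p$. The homomorphism $f:\Pi_2\ra\ZZ/p$ is onto, and $f(r)=0$. The automorphism
$$
g(x)=x+f(x)r
$$
has order $p$ and preserves $q$.

Let $m$ be $p$ times the exponent of $\Pi_2$, and let $\Pi_1=(\ZZ/m)^6$, with factors numbered $0,\dots,5$. The zeroth generator acts by $g$, and the others act trivially. Since
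$$
\sum_{i<m}g^iy=my+\binom m2f(y)r=0,
$$
there is a $\Pi_2$-valued 1-cocycle $h$ on the zeroth factor which takes the generator to $y$. Comparing values on the generator gives $\delta\chi=-\langle h,-\rangle_q$.

Choose the auxiliary data of section \ref{four} for the group $\ZZ/p$ generated by $g$. The class $\theta_q$ on $B\ZZ/p$ is the product of a degree-one class, which is killed by $p$, with the generator of $H^2(B\ZZ/p,\ZZ)$. This generator pulls back to $(m/p)t_0$, and $p$ divides $m/p$. So $\theta_q=-\delta\lambda_0$ for a cochain $\lambda_0$ on the zeroth factor. The first equation in (\ref{eqfour}) is then solved by
$$
\beta=h\,a_1a_2+r\,a_3a_4a_5,\qquad\lambda=\lambda_0+\chi\,a_1a_2.
$$
We lift $\beta$ to $F$ by a set-theoretic section which preserves zero.

On the subgroup formed by factors $1,\dots,5$ we have $\lambda\cup\beta=\frac1pa_1a_2a_3a_4a_5$, and $\Theta_q$ is a cocycle pulled back from factors $3,4,5$. Hence the integral of $\lambda\cup\beta+\Theta_q$ over $T_{12345}$ is $1/p$. For closed $\lambda'$, the integral of $\lambda'\cup\beta$ is $\chi'(r)$, where $\chi'=\int_{T_{12}}\lambda'$. Because $\Pi_1$ is abelian and conjugation acts trivially on its cohomology, $\chi'$ is invariant under $g$. But $r=g(x)-x$ when $f(x)=1$, so $\chi'(r)=0$. Thus $d_5q\neq0$.

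{\it The form $q$ does not vanish on $R$.} For $r\in R$ we have $2q(r)=\langle r,r\rangle_q=0$. So $p=2$, and $q(r)=\frac12$ for some $r\in R$. Let $m$ be the exponent of $\Pi_2$, and let $\Pi_1=(\ZZ/m)^6$ act trivially, with factors numbered $1,\dots,6$. Set
$$
\beta=r\beta_0,\qquad\beta_0=a_1t_1+a_1a_2a_3+a_4a_5a_6.
$$
We can take $\lambda=0$. Lift $r$ to $F$ and $\beta_0$ to $\ZZ$. Then $k(r,r)$ is odd and the values of $\gamma$ are multiples of $mr$, so (\ref{Theta}) reduces to the known expression $\frac12\Sq^2\beta_0$. Consider the cycle
$$
Z=N^5-N^3\times T_{23}+T_{23456},
$$
where $N^5$ and $N^3$ are the standard lens spaces for the first factor. On $N^5$ we have $\Sq^2\beta_0=a_1t_1^2$. The other two manifolds are parallelizable, so by the Wu formula they do not contribute. Hence $\int_Z\Theta_q=\frac12$.

For closed $\lambda'$, the class $\lambda'(r)$ has the form $\frac1m(\sum l_it_i+\sum_{i<j}l_{ij}a_ia_j)$, and
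$$
\int_Z\lambda'\cup\beta=\frac1m\big(l_1-(l_1+l_{23})+l_{23}\big)=0.
$$
Again $d_5q\neq0$. This proves the criterion.

\subsection{Obstructions of any order}

Let $n\geq2$, let $\Pi_1=(\ZZ/n)^5$ act trivially on $\Pi_2=\ZZ/n^2$, and let $q(x)=(n+1)x^2/2n$. Take $F=\ZZ$ and $k(x,y)=(n+1)xy/n$. Let $u$ be an integer lift of $a_1a_2$ on factors $1,2$, and let $v$ be an integer lift of $a_3a_4a_5$ on factors $3,4,5$. Put $z=\delta u/n$ and
$$
\beta=z+nv,\qquad\lambda=-u/n^2.
$$
Then $\beta$ is closed modulo $n^2$, and $\delta\lambda+\langle\beta,-\rangle_q=0$. The terms of $\lambda\cup\beta+\Theta_q$ which involve both $u$ and $v$ are
$$
-\frac1nu\cup v+\frac{n+1}2(z\cup_1v+v\cup_1z+z\cup_2\delta v)=-\frac1nu\cup v+\frac{n+1}2\delta(z\cup_2v).
$$
The other terms form a cocycle on factors $1,2$ and a cocycle on factors $3,4,5$. So the integral over $T_{12345}$ is $-1/n$.

The torsion class $z$ vanishes on the torus. For closed $\lambda'$ the integral of $\lambda'\cup\beta$ is therefore $n\int_{T_{12}}\lambda'(1)$, which is zero because $n$ kills the homology class of $T_{12}$. Hence the order of $d_5q$ is divisible by $n$, and a multiple of $q$ has an obstruction of order exactly $n$. This completes the proof of (IV). For odd $n$, the form $q$ passes the test proposed in \cite{KT}, and yet no nonzero multiple of it occurs in any action.

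\section*{Appendix: Homology of the fiber}

Here we verify the claims about (\ref{fiber}). On $K$ we have $\bb=0$, and $\Pi_1$ plays no role. Choose a basis $e_i$ of $F$ such that the vectors $\ell_i=n_ie_i$, $n_i>0$, form a basis of $L$. Then $M=\bigoplus M_i$ and $K=\prod K_i$, with $K_i\simeq B^2\ZZ/n_i$. Also $\Phi=\sum\Phi_i$, where $\Phi_i=B_ie_i+c_i\bar\ell_i$ and $\delta B_i=n_ic_i$.

We use the following facts about $B^2\ZZ/n$ \cite{EM,Cartan,Serre}. Its homology groups in degrees $2,3,4,5$ are $\ZZ/n,0,\ZZ/n,0$ for odd $n$, and $\ZZ/n,0,\ZZ/2n,\ZZ/2$ for even $n$. For an odd prime $p$ dividing $n$, its mod $p$ cohomology is the free graded-commutative algebra on $B$, $c$ and generators of degree at least $2p+1$. For even $n$, its mod 2 cohomology is the polynomial algebra on $B$, $c$ and generators of degree at least 5.

{\it The complex $\Lambda$.} If $p\nmid|\Pi_2|$, then $K$ has the $p$-local homology of a point. So does $\Lambda$, because each $\Lambda_j$ with $j>0$ is isomorphic to a homogeneous part of the Koszul complex of a $p$-local isomorphism.

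For general $p$, the summands $\Lambda_j$ with $j\geq p$ have no homology below degree $2p$, so we consider $\bigoplus_{j<p}\Lambda_j$. For $j<p$ we can average over the symmetric group. The K\"unneth theorem then identifies the cohomology of $\Hom(\Lambda_j,\FF_p)$ with the $j$-th graded symmetric power of the cohomology of $\Hom(M,\FF_p)$. On $K$ we have $\Psi_j=\Phi^j/j!$. So, up to units, its monomial basis is mapped to the monomials of length $j$ in those $B_i$ and $c_i$ for which $p\mid n_i$.

The monomials of length less than $p$ form a basis of $H^*(K,\FF_p)$ below degree $2p$, and they are independent in degree $2p$. Hence the mapping cone of $C_*(K)\ra\bigoplus_{j<p}\Lambda_j$ has no mod $p$ homology in degrees up to $2p$. Its homology is finitely generated, so it vanishes $p$-locally in these degrees. Thus (\ref{fiber}) is a $p$-local isomorphism below degree $2p$.

{\it The complex (\ref{V}).} Let $U\subset W$ be the subcomplex spanned by $M_j\otimes M_i$ for $j>i$, together with all $e_i\otimes e_i$ and $\bar\ell_i\otimes e_i$. In the three degrees where $U$ is nonzero, $\mu$ maps it isomorphically onto $\Sym^2F/2$, onto $(F\otimes L)/2$, and onto the kernel of $(L\otimes L)/2\ra\Sym^2L/2$. So $\mu$ embeds $U$ in $\ker\pi$, and the cokernel is the acyclic complex $\Sym^2L/2\stackrel{=}{\ra}\Sym^2L/2$. Therefore $U[-1]\oplus\ker\pi$ is an acyclic subcomplex of $V$. The quotient is
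$$
\ZZ\ \oplus\ \bigoplus_i(M_i\oplus V_{ii})\ \oplus\ \bigoplus_{i<j}V_{ij},
$$
where $V_{ij}$ collects the remaining generators of $\Lambda_2\oplus W[-1]$ with indices $i,j$.

In degrees up to five, the reduced homology of $K$ is the sum of those of the $K_i$ and the $K_i\wedge K_j$. The component of $\Psi$ in $M_i\oplus V_{ii}$ depends only on $\Phi_i$. The component in $V_{ij}$ depends only on $\Phi_i$ and $\Phi_j$, and it vanishes if either of them does. So we can treat the summands separately.

For $i<j$, the complex $V_{ij}$ is the total complex of the surjection $\frac12M_iM_j\ra(M_i\otimes M_j)/2$. It is quasi-isomorphic to the kernel $M_iM_j\simeq M_i\otimes M_j$. The component of $\Psi$ is
$$
\big(\tfrac12(\Phi_i\Phi_j+\Phi_j\Phi_i),\ \Phi_i\cup_1\Phi_j\big).
$$
Adding the total differential of $(\frac12\Phi_i\cup_1\Phi_j,0)$ turns it into $(\Phi_i\Phi_j,0)$. This is the tensor product of the maps $\Phi_i:\widetilde C_*(K_i)\ra M_i$ and $\Phi_j:\widetilde C_*(K_j)\ra M_j$. The cones of these maps have no homology below degree five, and their sources and targets have none below degree two. So the cone of the product has no homology below degree seven, as required.

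Finally consider one factor, and drop the index $i$. The summand $M$ accounts for $H_2$ and $H_3$. The complex $V_{ii}$ has generators $\frac12e^2$ and $y=e\otimes\bar\ell$ in homological degree four, and $\frac12e\bar\ell$ and $z=\bar\ell\otimes\bar\ell$ in degree five. Here $2y=2z=0$, and the differential is
$$
\tfrac12e\bar\ell\mapsto n\cdot\tfrac12e^2+y,\qquad z\mapsto ny.
$$
For odd $n$ the homology is $\ZZ/n$ in degree four. A generator of its dual gives the cocycle $\frac1nB\cup B$, which has integral $1/n$ on $\mathbb{CP}^2$. For even $n$ the homology is $\ZZ/2n$ in degree four and $\ZZ/2$ in degree five. Generators of the duals give the cocycles
$$
\tfrac1{2n}B\cup B+\tfrac12B\cup_1c,\qquad\tfrac12c\cup_1c.
$$
The first has integral $1/2n$ on $\mathbb{CP}^2$. By (\ref{cupone}), the second has integral Bockstein $c\cup c$, which is nonzero modulo 2. In each case the dual of (\ref{fiber}) is an injection between finite groups of the same order. Hence (\ref{fiber}) is an isomorphism for $j\leq5$.

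\begin{thebibliography}{99}

\bibitem{DW} R.~Dijkgraaf and E.~Witten, ``Topological gauge theories and group cohomology,'' Commun. Math. Phys. {\bf 129} (1990) 393.

\bibitem{KT} A.~Kapustin and R.~Thorngren, ``Higher symmetry and gapped phases of gauge theories,'' arXiv:1309.4721.

\bibitem{MP} J.~Faria Martins and T.~Porter, ``On Yetter's invariant and an extension of the Dijkgraaf-Witten invariant to categorical groups,'' arXiv:math/0608484.

\bibitem{BCH} F.~Benini, C.~C\'ordova and P.-S.~Hsin, ``On 2-group global symmetries and their anomalies,'' arXiv:1803.09336.

\bibitem{ZLW} C.~Zhu, T.~Lan and X.-G.~Wen, ``Topological non-linear $\sigma$-model, higher gauge theory, and a realization of all 3+1D topological orders for boson systems,'' arXiv:1808.09394.

\bibitem{T} R.~Thorngren, ``TQFT, symmetry breaking, and finite gauge theory in 3+1D,'' arXiv:2001.11938.

\bibitem{GLWZ} Z.~Gu, R.~Luo, Y.-N.~Wang and Y.~Zhang, ``Understanding non-split 2-group symmetry: (3+1)D SymTFT, anomaly and bordism,'' arXiv:2608.08766.

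\bibitem{FC} Y.~Feng and Y.-A.~Chen, ``Defining 2-group symmetries on lattices and extracting their anomalies,'' arXiv:2610.37745.

\bibitem{BB} H.-J.~Baues and B.~Bleile, ``Poincar\'e duality complexes in dimension four,'' arXiv:0802.3652.

\bibitem{Brown} E.~H.~Brown, ``Twisted tensor products, I,'' Ann. Math. {\bf 69} (1959) 223.

\bibitem{Ber} N.~Berikashvili, ``An algebraic model of fibration with the fiber $K(\pi,n)$-space,'' arXiv:math/0301216.

\bibitem{Kraines} D.~Kraines, ``Massey higher products,'' Trans. Amer. Math. Soc. {\bf 124} (1966) 431.

\bibitem{BP} H.-J.~Baues and T.~Pirashvili, ``A universal coefficient theorem for quadratic functors,'' J. Pure Appl. Algebra {\bf 148} (2000) 1.

\bibitem{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, {\it Vertex operator algebras and the Monster}, Academic Press, 1988.

\bibitem{Steenrod} N.~E.~Steenrod, ``Products of cocycles and extensions of mappings,'' Ann. Math. {\bf 48} (1947) 290.

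\bibitem{Hirsch} G.~Hirsch, ``Quelques propri\'et\'es des produits de Steenrod,'' C. R. Acad. Sci. Paris {\bf 241} (1955) 923.

\bibitem{EM} S.~Eilenberg and S.~Mac~Lane, ``On the groups $H(\Pi,n)$, II,'' Ann. Math. {\bf 60} (1954) 49.

\bibitem{Thom} R.~Thom, ``Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables,'' Comment. Math. Helv. {\bf 28} (1954) 17.

\bibitem{Cartan} H.~Cartan, {\it Alg\`ebres d'Eilenberg-MacLane et homotopie}, S\'eminaire Henri Cartan {\bf 7} (1954--55).

\bibitem{Serre} J.-P.~Serre, ``Cohomologie modulo 2 des complexes d'Eilenberg-MacLane,'' Comment. Math. Helv. {\bf 27} (1953) 198.

\end{thebibliography}

\end{document}
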